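# A short proof of Gendulphe's systolic inequality for cusped hyperbolic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gendulphe proved a sharp inequality between the systole and the volume of a cusped hyperbolic 3-manifold, with equality only for the Gieseking manifold. We give a short proof, including the equality case and his better constant for all other manifolds. Apart from textbook hyperbolic geometry, it uses only the classical density bounds for disc packings and horoball packings.

## 1. Introduction

Throughout, $M$ is a complete non-compact hyperbolic 3-manifold of finite volume, orientable or not. Its systole $\operatorname{sys}(M)$ is the length of its shortest closed geodesic. Its simplicial volume is $v(M)=\operatorname{vol}(M)/v_3$, where $v_3$ is the volume of the regular ideal tetrahedron. The Gieseking manifold $G$ has $v(G)=1$.

**Theorem** (Gendulphe [G]).

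**(a)** *If $M$ is not isometric to $G$, then $\cosh(\operatorname{sys}(M)/2)\le \frac{\sqrt5}{2}\,v(M)$.*

**(b)** *$\cosh(\operatorname{sys}(G)/2)=\frac{1+\sqrt{13}}4$.*

*Consequently every $M$ satisfies*
$$\cosh\frac{\operatorname{sys}(M)}2\le\frac{1+\sqrt{13}}4\,v(M),$$
*with equality if and only if $M$ is isometric to $G$.*

### Previous proofs

Gendulphe's proof (§§5–7 of the 2011 arXiv version of [G]) studies an isometry that carries a horoball to a tangent one. When this isometry is loxodromic, he solves an extremal problem for two discs in a flat surface, by compactness in moduli space and a surgery argument. When it is parabolic, he uses three results of Adams:

- the uniqueness of the cusped manifold of least volume [A1];
- volume estimates for manifolds with several cusps [A2];
- the characterisation of the figure-eight knot complement by its waist size [A3].

A last case requires optimising a configuration of three discs in a Klein bottle, and the resulting inequality is checked on a graph. Part (b) relies on SnapPea.

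Sabourau [S] recently recovered and strengthened the inequality by first proving a sharper theorem for orientable manifolds. His proof also uses Adams's waist-size theorems. That route has to establish much more about volume: the orientable theorem implies $v(M)>1.73$ for every orientable $M$. For large volume, Lakeland and Leininger [LL] give an asymptotically better bound.

### What is new

The statement is Gendulphe's, and we do not recover Sabourau's sharper constants. Our contribution is a shorter proof that uses no waist-size theorem, no classification of small manifolds, no variational argument and no computer.

- The extremal problem for two discs is replaced by the elementary inequality $d^2\le A^2-2$ of Lemma 2.
- The parabolic cases follow from this inequality and a count of horoball orbits (Lemma 1).
- In the single configuration that remains, the two face pairings of $G$ appear directly in the fundamental group. This gives the equality case.
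- The systole of $G$ is computed by hand.

Several ideas are borrowed. The choice of a minimal isometry, and its perturbation by a shortest translation, come from [G], which builds on Adams and Reid [AR]. The pairing of horoball orbits is due to Adams [A1], and its use for smaller horoballs is familiar from Cao and Meyerhoff [CM]. For tori, the covering estimate (4) appears in [LL] and [S]. We prove what we need of each.

## 2. Standard facts

We use two packing theorems.

**(T) Thue's theorem** (see [R]). Let a discrete group act freely by isometries on the Euclidean plane, with compact quotient of area $A$. If the points of $n$ distinct orbits are at mutual distances at least $\delta$, then $A\ge n\frac{\sqrt3}{2}\delta^2$.

**(B) The Böröczky–Meyerhoff bound** ([B], [M]; see [K, Lemma 3.2]). Cusp neighbourhoods with disjoint embedded interiors fill at most the fraction $\sqrt3/(2v_3)$ of the volume of $M$. Equivalently, the total area of their boundaries is at most $\sqrt3\,v(M)$.

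We work in the upper half-space $\mathbb H^3$, with boundary $\mathbb C\cup\{\infty\}$. Let $B_\infty$ be the horoball of points of height at least 1. Let $B_x,B_y$ be horoballs centred at $x,y\in\mathbb C$, with Euclidean diameters $\delta_x,\delta_y$. If the three interiors are disjoint, then
$$\operatorname{dist}(B_x,B_\infty)=\log\frac1{\delta_x},\qquad \operatorname{dist}(B_x,B_y)=\log\frac{|x-y|^2}{\delta_x\delta_y}.\tag{1}$$

Finally we recall the definition of $G$. Put $\omega=e^{i\pi/3}$, so that $\omega^2=\omega-1$, and let
$$\gamma_0(z)=\omega-\frac{\omega^2}{\bar z},\qquad \tau(z)=z+1.$$
The Gieseking manifold is the regular ideal tetrahedron $(0,1,\omega,\infty)$ with the face pairings
$$\gamma_0:(1,0,\infty)\mapsto(1,\infty,\omega),\qquad \tau^{-1}\gamma_0:(\omega,1,0)\mapsto(\omega,0,\infty).$$
Thus $G=\Gamma_G\backslash\mathbb H^3$ with $\Gamma_G=\langle\gamma_0,\tau\rangle$. The pairings identify all four vertices and all six edges.

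## 3. The maximal cusp

Write $M=\Gamma\backslash\mathbb H^3$ and $v=v(M)$. Expand a neighbourhood of one cusp until it touches itself. It lifts to a $\Gamma$-orbit $\mathcal B$ of horoballs with disjoint interiors, and we write $B_x$ for the member centred at $x$. Normalise so that $B_\infty$ is as above and $B_0$ is tangent to it.

The stabiliser $P$ of $\infty$ acts freely on $\mathbb C$ by translations and glide reflections. The quotient is a torus or a Klein bottle. Let $A$ be its area, let $w$ be the length of a shortest non-trivial translation in $P$, and put
$$V=A/\sqrt3 .$$

The elements of $\Gamma$ sending $0$ to $\infty$ form a coset $K$ of $P$. Consider the two $P$-orbits
$$X=P\cdot0,\qquad Y=\{g(\infty):g\in K\},$$
and put
$$d=\operatorname{dist}(X,Y)=\min_{g\in K}|g(\infty)|.$$

Let $g\in K$ and $b=g(\infty)$. Then $g$ sends the tangent pair $(B_0,B_\infty)$ to $(B_\infty,B_b)$. So $B_b$ has diameter 1, and $g$ sends the point $(0,1)\in\mathbb H^3$ to $(b,1)$. The distance $\rho$ between these two points satisfies $2\sinh(\rho/2)=|b|$. Hence, if $g$ is loxodromic with translation length $\ell$,
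$$4\cosh^2(\ell/2)\le4+|b|^2.\tag{2}$$

It also follows that $g(z)=b-u/z$ or $g(z)=b-u/\bar z$, with $|u|=1$. In the first case $(\operatorname{tr}g)^2=b^2/u$, so $|\operatorname{tr}g|=|b|$. In the second case $g^2$ has matrix
$\left(\begin{smallmatrix}b&-u\\1&0\end{smallmatrix}\right)\left(\begin{smallmatrix}\bar b&-\bar u\\1&0\end{smallmatrix}\right)$, so
$$\operatorname{tr}g^2=|b|^2-2\operatorname{Re}u.\tag{3}$$
If this number exceeds 2, then $g$ is loxodromic and $4\cosh^2(\ell/2)=2+\operatorname{tr}g^2$.

**Lemma 1.**

1. *The orbits $X$ and $Y$ are distinct. Moreover $d\ge1$, $w\ge1$ and $v\ge V\ge1$.*
2. *If a member of $\mathcal B$ of diameter $\delta$ is centred in $\mathbb C\setminus(X\cup Y)$, then $V\ge2\delta^2$.*
3. *If $M$ has more than one cusp, then $v\ge V+\frac12$.*

*Proof.* The rule $P\cdot gB_\infty\mapsto P\cdot g^{-1}B_\infty$, for $g\in\Gamma\setminus P$, defines an involution on the $P$-orbits in $\mathcal B\setminus\{B_\infty\}$. By (1) it preserves diameters. It fixes no orbit. Indeed, if $\sigma gB_\infty=g^{-1}B_\infty$ with $\sigma\in P$, then $\sigma g$ exchanges $\infty$ and $g^{-1}(\infty)$. It therefore fixes a point of the geodesic joining them, whereas $\Gamma$ acts freely.

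So the orbits come in pairs of equal diameter, and $X,Y$ are the centres of one pair. By (1), horoballs of diameter at least $\delta$ have centres at least $\delta$ apart. Thus $d,w\ge1$, and (T) with two orbits gives $V\ge1$. Also $v\ge V$ by (B). This proves part 1.

In part 2 there is a second pair of orbits, of diameter $\delta\le1$. Apply (T) with four orbits.

For part 3, expand a neighbourhood of a second cusp until it touches itself or the first one. Normalise one of its lifts to be the region of height at least 1. A tangent lift then has diameter 1, so (T) with one orbit shows that the second boundary has area at least $\sqrt3/2$. Now apply (B). ∎

**Lemma 2.** *We have $w^2\le2A$ and $d^2\le A^2-2=3V^2-2$.*

*Proof.* In suitable Euclidean coordinates, $P$ is generated by $z\mapsto z+ic$ and one more map:

- for a Klein bottle, $z\mapsto\bar z+a$;
- for a torus, $z\mapsto z+a+ia'$ with $a'$ real, and here we choose $c=w$.

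In both cases $a,c>0$ and $A=ac$. For a Klein bottle, $w=\min(2a,c)$. For a torus, (T) gives $a\ge\frac{\sqrt3}2w$. So in both cases $2a\ge w\ge1$ and $c\ge w\ge 1$, and therefore $w^2\le2A$.

*Case $a\ge\sqrt3/2$.* The orbit $Y$ lies on vertical lines spaced $a$ apart, and meets each of them in a progression of step $c$. Hence
$$4d^2\le a^2+c^2.\tag{4}$$
Expanding $(a^2-\frac34)(c^2-\frac34)\ge0$ now gives $A^2\ge3d^2-\frac9{16}$. This is at least $d^2+2$ when $d^2\ge\frac43$.

If $d=1$, the claim is just $V\ge1$. If $1<d^2<\frac43$, take $b\in Y$ with $|b|=d$, and any $g\in K$. By (1), the horoball $gB_b$ has diameter $d^{-2}\in(\frac34,1)$. Lemma 1(2) gives $V>\frac98$, so $3V^2-2>\frac43>d^2$.

*Case $\frac12\le a<\sqrt3/2$.* The quotient is a Klein bottle. Put $s=\sqrt{1-a^2}$, and note that $4as\ge\sqrt3$ in this range.

Every orbit meets the strip $0\le\operatorname{Im}z\le c/2$. Each boundary line of the strip is the axis of a glide reflection in $P$, which moves a point at distance $\eta$ from the line by $\sqrt{a^2+4\eta^2}$. Points of $X\cup Y$ are moved by at least 1, so they lie at least $s/2$ from both lines.

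Choose a point of $X$ and a point of $Y$ in the strip. After translating one of them by a multiple of $2a$, their real parts differ by at most $a$. Thus
$$d^2\le a^2+(c/2-s)^2=1+c^2/4-cs.$$
Since $4a^2\ge1$ and $A\ge\sqrt3$, we get
$$d^2-1\le4a^2(d^2-1)\le A^2-4asA\le A^2-3.\qquad∎$$

## 4. Proof of (a)

Put $S=4\cosh^2(\operatorname{sys}(M)/2)$ and assume that
$$S>5v^2.\tag{5}$$
In particular $S>5V^2$. We show that $M$ is isometric to $G$.

Call $\gamma\in K$ *minimal* if $|\gamma(\infty)|=d$. Let $\gamma$ be any minimal element, and put $b=\gamma(\infty)$.

**Step 1: $\gamma$ is parabolic.** Otherwise it is loxodromic, and (2) and Lemma 2 give
$$S\le4+d^2\le3V^2+2\le5V^2.$$

**Step 2: $M$ has only one cusp.** Let $z\mapsto z+\lambda$ be a translation in $P$ with $|\lambda|=w$. The two numbers $|b\pm\lambda|^2$ are at least $d^2$, and their sum is $2d^2+2w^2$. So we can choose the sign of $\lambda$ to have
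$$d^2<|b+\lambda|^2\le d^2+2w^2.$$
Define $g\in K$ by $g(z)=\gamma(z)+\lambda$.

Suppose $\gamma$ preserves orientation. Then $d=|\operatorname{tr}\gamma|=2$ and $|\operatorname{tr}g|>2$, so $g$ is loxodromic. By (2) and Lemma 2,
$$S\le8+2w^2\quad\text{and}\quad V^2\ge2.\tag{6}$$

Suppose $\gamma$ reverses orientation. The trace $d^2-2\operatorname{Re}u$ of the parabolic $\gamma^2$ exceeds $-2$, so it equals 2. Since $g$ has the same $u$ as $\gamma$, formula (3) gives $2<\operatorname{tr}g^2\le2+2w^2$. Hence
$$S\le4+2w^2\quad\text{and}\quad d^2=2+2\operatorname{Re}u\le4.\tag{7}$$

In both cases $S\le4V^2+2w^2$. As $2w^2\le4\sqrt3\,V<7V$, we obtain
$$S<4V^2+7V=5\left(V+\tfrac12\right)^2-(V-1)^2-\tfrac14 .$$
By (5) and Lemma 1(3), $M$ has only one cusp.

**Step 3: $\gamma$ reverses orientation, and its fixed point $p$ lies in $X\cup Y$.** Since there is only one cusp, $p$ is the centre of a horoball $B_p\in\mathcal B$, of some diameter $\delta\le1$. The map $\gamma$ preserves $B_p$ and sends $B_0\mapsto B_\infty\mapsto B_b$. So these three horoballs are all at distance $\log(1/\delta)$ from $B_p$. By (1),
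$$|p|=|p-b|=1.\tag{8}$$

Choose $h\in\Gamma$ with $h(p)=\infty$, and put $\alpha=h\gamma h^{-1}\in P$ and $x=h(0)$. The horoballs $hB_0,hB_\infty,hB_b$ have diameter $\delta$ and centres $x,\alpha x,\alpha^2x$. The first two are tangent, and the first and third are at distance $\log d^2$. So (1) gives
$$|\alpha x-x|=\delta,\qquad|\alpha^2x-x|=\delta d.$$

If $\gamma$ preserved orientation, $\alpha$ would be a translation. Then $w\le\delta\le1$, and (6) would give $S\le10\le5V^2$. So $\gamma$ reverses orientation.

The square $\alpha^2$ is a translation, so $w\le\delta d$. If $p\notin X\cup Y$, then $2\delta^2\le V$ by Lemma 1(2). Together with (7) and Lemma 2, this gives
$$
\begin{aligned}
S\le4+Vd^2&=4+d^2+(V-1)d^2\\
&\le3V^2+2+4(V-1)=5V^2-2(V-1)^2,
\end{aligned}
$$
contrary to (5). So $p\in X\cup Y$.

**Step 4: $M$ is the Gieseking manifold.** Moving the origin to $b$ and replacing $\gamma$ by $\gamma^{-1}$ interchanges $X$ and $Y$. So we may assume that $p=\sigma(0)$ with $\sigma\in P$. By (8), the element $\sigma^{-1}\gamma\in K$ satisfies
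$$|\sigma^{-1}\gamma(\infty)|=|b-p|=1.$$
Hence $d=1$ and $\sigma^{-1}\gamma$ is minimal. Steps 1–3 apply to every minimal element, so $\sigma^{-1}\gamma$ also reverses orientation. Therefore $\sigma$ is a translation.

By (8), the points $0,p,b$ form an equilateral triangle of side 1. After a rotation or reflection fixing $0$, we have $p=1$ and $b=\omega$. Then $\sigma=\tau$. Moreover $\gamma(z)=\omega-u/\bar z$ fixes 1, so $u=\omega-1=\omega^2$ and $\gamma=\gamma_0$.

Thus $\Gamma\supseteq\Gamma_G$, and $G$ covers $M$ with degree $1/v\le1$. So $M$ is isometric to $G$. ∎

## 5. Proof of (b)

Let $\mathcal O=\mathbb Z[\omega]$, whose non-zero elements have squared moduli $1,3,4,7,\dots$. Since $\gamma_0(z)=(\bar z-\omega)/(\bar\omega\bar z)$, every element of $\Gamma_G$ is given by a matrix in $\mathrm{SL}_2(\mathcal O)$ acting on $z$ or on $\bar z$.

The images of the tetrahedron $(0,1,\omega,\infty)$ tile $\mathbb H^3$, and $\Gamma_G$ is transitive on the vertices and on the edges of the tiling. The tiles with a vertex at $\infty$ stand over the unit triangles of the lattice $\mathcal O$.

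The stabiliser $P$ of $\infty$ contains the glide reflection $\beta(z)=\bar z-\omega$, because
$$\gamma_0\beta(z)=\frac{\omega(z-1)}{z-\bar\omega}=\tau^{-1}\gamma_0^2(z).$$

An orientation-preserving loxodromic of trace $t=\pm2\cosh\frac{\ell+i\theta}2$ satisfies
$$4\cosh(\ell/2)=|t-2|+|t+2|,\tag{9}$$
by the identity $|\cosh(x+iy)\pm1|=\cosh x\pm\cos y$. The element $\beta\gamma_0(z)=\bar\omega-\omega-\bar\omega^2/z$ has trace $\pm(2-\omega)$. It is therefore loxodromic, with $4\cosh(\ell/2)=1+\sqrt{13}$.

Now let $g\in\Gamma_G$ be a loxodromic of least translation length $\ell$. The example shows that $4\cosh^2(\ell/2)<6$. It remains to prove that $4\cosh(\ell/2)\ge1+\sqrt{13}$.

**Reduction to $g(0)=\infty$.** The axis of $g$ meets a face of the tiling, at a point $q$ say. The perpendiculars from the centre of this ideal triangle to its sides cut it into three pieces. After conjugating $g$ in $\Gamma_G$, we may assume that a piece containing $q$ has its ideal vertex at $\infty$. The face then stands over a unit segment, and $q$ has height at least $\sqrt3/2$. As $P$ contains no loxodromics, the endpoints $z_\pm$ of the axis are finite. They are at least $\sqrt3$ apart.

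Let $\mu\ne0$ be the lower left entry of the matrix of $g$, and let $z_0=g^{-1}(\infty)$. At a point $z$, the map $g$ stretches lengths by the factor $|\mu|^{-2}|z-z_0|^{-2}$. At its two fixed points this factor is $e^{\mp\ell}$. Therefore
$$\sqrt3\le|z_+-z_0|+|z_--z_0|=\frac{2\cosh(\ell/2)}{|\mu|}<\frac{\sqrt6}{|\mu|}.$$
So $\mu$ is a unit and $z_0\in\mathcal O$. Thus $g$ sends one end of the edge $(z_0,\infty)$ to the other, and $(\infty,g(\infty))$ is also an edge.

All edges are equivalent. After conjugating, and inverting if necessary, we may therefore assume that $g(0)=\infty$. Then $g=\sigma\gamma_0$ with $\sigma\in P$, and $b=g(\infty)=\sigma(\omega)$ lies in $\mathcal O$.

**The element $\sigma$ is not a translation.** If it were, then $g(z)=b-\omega^2/\bar z$, and (3) would give $4\cosh^2(\ell/2)=3+|b|^2$. This lies strictly between 4 and 6, so $|b|^2=2$, which is impossible in $\mathcal O$.

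**Conclusion.** So $\sigma$ is $\beta$ followed by a translation. Hence $g(z)=b-\bar\omega^2/z$, with trace $t=\pm\omega b$.

We claim that $b$ is not a unit. The units $\omega$ and $\omega-1$ are images of $\omega$ under translations in $P$. Since $P$ acts freely, neither equals $\sigma(\omega)$. The other four units, $\pm1$, $-\omega=\beta(0)$ and $1-\omega$, lie in $P\cdot0$. That orbit does not contain $b$, because no element of $\Gamma_G$ exchanges $0$ and $\infty$.

Thus $t\in\mathcal O\setminus[-2,2]$ and $1<|t|^2\le4\cosh^2(\ell/2)<6$. Up to sign and complex conjugation, $t$ is $2-\omega$, $i\sqrt3$ or $2\omega$. The corresponding values of (9) are
$$1+\sqrt{13},\qquad2\sqrt7,\qquad2+2\sqrt3,$$
and the first is the smallest. This proves (b). ∎

Since $v(G)=1$ and $\frac{\sqrt5}2<\frac{1+\sqrt{13}}4$, parts (a) and (b) give the sharp inequality and its equality case.
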